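\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathbf e}
\newcommand{\vu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\vz}{\mathbf z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\rf}[1]{\lceil #1\rceil}

\title[Matrix generators modulo prime powers]{Short exponential sums with matrix generators modulo prime powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

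\begin{abstract}
Let $q=p^t$ with a fixed prime $p$. For exponential sums modulo $q$ of length $N=q^\rho$ along a matrix pseudorandom number generator of dimension $d$, M\'erai and Shparlinski obtained the bound $N^{1-\eta\rho^2/(d^4\log^2d)}$. We replace it by
$$N^{1-\eta\rho^2}+N^{1-1/(d\rho+1)},$$
with an absolute constant $\eta>0$, under weaker hypotheses which are also necessary. The dependence on $d$ is optimal, and for $\rho\ge 29d^{-1/3}$ we find the exact order of the largest sum. For almost all scalar multiples of the matrix we also replace $\rho^2$ by $\rho$, uniformly in the initial vector. For these generators the admissible length drops from $\exp(Ct^{2/3})$ to $\exp(C\sqrt{t\log t})$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Matrix generators and linear recurrences}

Fix a prime $p$ and put $q=p^t$. An integer $d\times d$ matrix $A$ and a vector $\vu_0\in\Z^d$ define the pseudorandom vectors $\vu_n\equiv A^n\vu_0 \pmod q$. Their distribution is governed by exponential sums with the sequences $u_n=\vv A^n\vu_0$, where $\vv\in\Z^d$. These satisfy the linear recurrence given by the characteristic polynomial $f$ of $A$.

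We call a monic polynomial $f\in\Z[Z]$ of degree $d\ge1$ \emph{admissible} if $p\nmid f(0)$ and neither a root of $f$ nor a ratio of two distinct roots is a root of unity. Multiple roots are allowed. Let $\cL_f$ be the set of integer sequences which satisfy the recurrence given by $f$ and do not vanish identically modulo $p$. We study
$$
\fS(N)=\max_{u\in\cL_f}\Bigl|\sum_{n=0}^{N-1}\e(u_n/q)\Bigr|,\qquad \e(z)=\exp(2\pi iz),\qquad \rho=\frac{\log N}{\log q}.
$$

M\'erai and Shparlinski \cite[Theorem~1.1]{MS} consider admissible $f$ with no multiple roots modulo $p$, and sequences satisfying no shorter recurrence modulo $p$. For $N$ up to the period they prove that
\begin{equation}\label{eq:MS}
\sum_{n=0}^{N-1}\e(u_n/q)\ll N^{1-\eta\rho^2/(d^4(\log d)^2)}
\end{equation}
with an absolute constant $\eta>0$. When $\rho$ is small compared with $1/d$, their proof gives $d$ in place of $d^4$. If $f$ is irreducible modulo $p$, their sequences $\vv A^n\vu_0$ are, modulo $q$, exactly those of $\cL_f$.

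\subsection{Our results}

For $2\le N\le q$ we define
$$
\Phi_j(N)=\min\{N,q^{1/j}\}\,q^{-1/(d+j)},\qquad \Phi(N)=\max_{j=1,2,\ldots}\Phi_j(N).
$$
As a function of real $j$, the quantity $\Phi_j(N)$ increases up to $j=1/\rho$ and then decreases. Hence
\begin{equation}\label{eq:Phi}
\Phi(N)=\max\{\Phi_{\fl{1/\rho}}(N),\Phi_{\fl{1/\rho}+1}(N)\}\le N^{1-1/(d\rho+1)},
\end{equation}
with equality when $1/\rho$ is an integer.

\begin{theorem}\label{thm:main}
There is an absolute constant $\eta>0$ such that for every admissible $f$ and $2\le N\le q$,
$$
\fS(N)\ll N^{1-\eta\rho^2}+\Phi(N).
$$
If $\rho\ge29d^{-1/3}$, then the first term can be omitted.
\end{theorem}

The period is $O(q)$ and $\cL_f$ is invariant under shifts, so lengths between $q$ and the period are covered by splitting the sum. By \eqref{eq:Phi}, the saving in the exponent is of order $\min\{\rho^2,1/(d\rho)\}$. It is thus independent of $d$ for $\rho\le d^{-1/3}$, and it is always at least of order $\rho^2/d$. The second term of the bound is attained.

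\begin{theorem}\label{thm:lower}
For every admissible $f$ of degree $d\ge2$ there is $c_0=c_0(f,p)>0$ such that $\fS(N)\gg\Phi(N)$ for $q^{1/d}\le N\le c_0q$.
\end{theorem}

Taking $\rho$ close to $1/2$, we see that $d^4(\log d)^2$ in \eqref{eq:MS} can be replaced by $d$ but by nothing of smaller order. For long sums we have a sharp bound in every dimension $d\ge 2$.

\begin{theorem}\label{thm:long}
Let $f$ be admissible and $d\ge2$. Uniformly over $u\in\cL_f$, $\alpha\in\R$ and $N\ge1$,
$$
\sum_{n=0}^{N-1}\e(u_n/q+\alpha n)\ll Nq^{-1/(d+1)}+q^{1/2}\log q .
$$
\end{theorem}

This proves the estimates suggested in \cite[Section~5]{MS}, without the $o(1)$ in the exponent. The three theorems combine as follows.

\begin{cor}
Let $f$ be admissible, $d\ge2$ and $N\le c_0q$. If $\rho\ge 29d^{-1/3}$ or $N\ge q^{1/2+1/(d+1)}\log q$, then $\fS(N)\asymp\Phi(N)$.
\end{cor}

Both \eqref{eq:MS} and Theorem~\ref{thm:main} are nontrivial only for $N\ge\exp(Ct^{2/3})$. We pass this threshold for almost all of the generators with matrices $gA$, simultaneously for all initial vectors.

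\begin{theorem}\label{thm:ae}
Let $f$ be admissible. There are constants $\eta_d>0$, depending only on $d$, and $C=C(f,p)$ with the following property. For all but $O(q\exp(-\sqrt t))$ residues $g$ modulo $q$ with $p\nmid g$, we have
$$
\max_{u\in\cL_f}\Bigl|\sum_{n=0}^{N-1}\e(g^nu_n/q)\Bigr|\ll N^{1-\eta_d\rho}
$$
for every $N$ with $\exp(C\sqrt{t\log t})\le N\le q$.
\end{theorem}

Finally, let $D(N)$ be the discrepancy of the points $\vu_n/q$ modulo $1$, $0\le n<N$, with respect to boxes in $[0,1)^d$. The next result sharpens \cite[Theorem~1.2]{MS}. Its condition on $\vu_0$ holds whenever $f$ is irreducible modulo $p$ and $\vu_0\not\equiv\mathbf 0\pmod p$.

\begin{theorem}\label{thm:disc}
Suppose that the characteristic polynomial of $A$ is admissible and that $\vu_0,\ldots,\vu_{d-1}$ are linearly independent modulo $p$. Then for $2\le N\le q$,
$$
D(N)\ll\bigl(N^{-\eta\rho^2}+\Phi(N)/N\bigr)(\log N)^d .
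$$
\end{theorem}

\subsection{Related results}

For $d=1$ the bound $N^{1-\eta\rho^2}$ is due to Korobov~\cite{Kor}; see Vandehey~\cite{Van} for a differencing approach to the same sums. Over the full period, Shparlinski~\cite{Shp} has proved the bound $q^{1-1/d+o(1)}$. Theorem~\ref{thm:lower} shows that incomplete sums can be larger than this. We know of no earlier improvement of \eqref{eq:MS}.

As in \cite{MS}, we use Korobov's double sums, Ford's explicit mean value theorem \cite{Ford}, and the idea from \cite{Shp} that $d$ consecutive coefficients of a polynomial representation cannot all be highly divisible by $p$. In \cite{MS} this yields one useful coefficient in every $d$. We show that all coefficients are useful away from a few $p$-adic balls, and we then analyse those balls. The dissection into balls follows Hua's recursion for complete sums \cite{Hua}. Our derivative tests are incomplete analogues of the $p$-adic van der Corput lemmas of Rogers~\cite{Rog} and Cluckers~\cite{Clu}; see also Mili\'cevi\'c~\cite{Mil}.

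Theorem~\ref{thm:ae} rests on Vinogradov's principle that few well-spaced polynomials have large Weyl sums. We produce many such polynomials by adding the phases of several bad multipliers, and we tell them apart by an elimination in the style of Prony's method.

\subsection{Notation}

The constants implied by $O$, $\ll$, $\gg$ and $\asymp$ may depend on $f$ and $p$, and on the orders $J$ and $K$ of derivatives where these occur. We write $\nu_p$ and $|\cdot|_p$ for the $p$-adic valuation and absolute value, and $\|\cdot\|$ for the distance to the nearest integer. The character $\psi$ of $\Q_p$ is trivial on $\Z_p$ and agrees with $\e$ on $\Z[1/p]$. Haar measure is normalised so that $\Z_p$ has measure $1$.

\section{Background on linear recurrence sequences}

\subsection{Analytic interpolation}

Let $f$ be admissible, let $\cO=\Z_p[Z]/(f)$, and let $\theta$ be the class of $Z$, which is a unit. We call a $\Z_p$-linear form $\ell:\cO\to\Z_p$ \emph{primitive} if it is surjective. Modulo $q$, the sequences of $\cL_f$ are exactly the sequences $\ell(\theta^n)$ with $\ell$ primitive. If $\xi$ is a unit and $\ell$ is primitive, then so is $\ell(\xi\,\cdot)$.

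Let $\tau_s$ be the order of $\theta$ modulo $p^s$. Put $T=\tau_2$ and $\lambda=\log\theta^T\in p^2\cO$. For each $n_0$ we then have $u_{n_0+Tx}=F(x)$, where
\begin{equation}\label{eq:F}
F(x)=F_\ell(x)=\ell(\exp(x\lambda)),\qquad x\in\Z_p,
\end{equation}
for some primitive $\ell$. Since $F^{(j)}(x)=\ell(\lambda^j\exp(x\lambda))$, we have $\nu_p(F^{(j)}(x))\ge2j$. In particular, all Taylor coefficients of $F$ lie in $\Z_p$.

\begin{lemma}\label{lem:w}
There is an integer $w=w(f,p)\ge1$ such that
\begin{equation}\label{eq:w}
p^w\cO\subseteq\Z_p+\Z_p\lambda+\dots+\Z_p\lambda^{d-1},\qquad p^w\cO\subseteq\lambda\cO .
\end{equation}
For every function \eqref{eq:F}, every $x\in\Z_p$ and every $j\ge0$,
$$
\min_{0\le i<d}\nu_p\bigl(F^{(j+i)}(x)\bigr)\le w(j+1).
$$
\end{lemma}

\begin{proof}
The algebra $\cO\otimes\overline\Q_p$ is a product of algebras $\overline\Q_p[Z]/(Z-\gamma)^{m_\gamma}$, over the distinct roots $\gamma$ of $f$. In each factor, $\lambda-\log\gamma^T$ equals $Z-\gamma$ times a unit. The numbers $\gamma^T$ are distinct, different from $1$, and congruent to $1$ modulo $p^2$, so their logarithms are distinct and nonzero. Thus the minimal polynomial of $\lambda$ has degree $d$ and a nonzero constant term, which gives \eqref{eq:w}.

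It follows that $p^{w(j+1)}\cO\subseteq\sum_{i<d}\Z_p\lambda^{j+i}$. Now apply the primitive form $\ell(\exp(x\lambda)\,\cdot)$.
\end{proof}

\subsection{Dissection into balls}

A \emph{ball of level $\sigma$} is a set $B=b+p^\sigma\Z_p\subseteq\Z_p$. Its \emph{children} are the $p$ balls of level $\sigma+1$ inside it. For $H=F^{(j)}$ write $H(b+p^\sigma y)=\sum_i h_iy^i$, and let $\deg_BH$ be the largest $i$ for which $|h_i|_p$ is maximal. This does not depend on $b\in B$. We call $B$ \emph{$j$-good} if $\deg_BF^{(j)}=0$.

\begin{lemma}\label{lem:good}
A ball contained in a $j$-good ball is $j$-good, and at most $w(j+1)$ balls of each level are not $j$-good. On a $j$-good ball of level $\sigma$, the valuation $\nu_p(F^{(j)}(x))$ is constant and at most $w(j+1)+(d-1)\sigma$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:w}, $\min_i\nu_p(h_i)\le w(j+1)+(d-1)\sigma$, which gives the last assertion. For $B=\Z_p$ we also have $\nu_p(h_i)\ge i$, so $\deg_{\Z_p}H\le w(j+1)$.

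For any $B$, scale the series so that $\max_i|h_i|_p=1$ and reduce it modulo $p$. This gives a polynomial of degree $\deg_BH$. Suppose it vanishes to order $m\ge0$ at $a$. After the substitution $y\mapsto a+py$, the coefficient of $y^m$ has valuation $m$ and all later coefficients have larger valuation. So the corresponding child has degree at most $m$. The degrees of the children therefore add up to at most $\deg_BH$, and the remaining assertions follow.
\end{proof}

Let $G$ be a power series over $\Q_p$ converging on $\Z_p$. We call $G$ \emph{$j$-regular of size $Q$} if $Q>0$ and, for all $y\in\Z_p$ and $m>j$,
$$
|G^{(j)}(y)|_p=Q,\qquad |G^{(m)}(y)|_p\le p^{j-m}Q .
$$
Since $\nu_p(m!)\le m$, this implies
\begin{equation}\label{eq:reg}
|G^{(m)}(y)/m!|_p\le p^jQ,\qquad m\ge j .
\end{equation}

\begin{lemma}\label{lem:dissect}
Let $F$ be given by \eqref{eq:F}, and let $K\ge2$ and $\sigma_0\ge1$. Then $\Z_p$ is a disjoint union of $O(1)$ balls of level $\sigma_0$ and of further balls $b+p^\sigma\Z_p$ with $b\in\Z$ and $\sigma\le\sigma_0+1$. There are $O(1)$ further balls of each level. On each of them, $G(y)=F(b+p^\sigma y)/q$ is $j$-regular for both $j=K$ and $j=K+1$, with sizes satisfying
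$$
qp^{-(d+j-1)\sigma}\ll Q_j\le qp^{-j\sigma}.
$$
\end{lemma}

\begin{proof}
Call a ball good if it is both $K$-good and $(K+1)$-good, and bad otherwise. The bad balls of level $\sigma_0$ and the maximal good balls of level at most $\sigma_0$ partition $\Z_p$. A maximal good ball is either $\Z_p$ or a child of a bad ball, so Lemma~\ref{lem:good} leaves $O(1)$ balls of each level.

Replace each maximal good ball by its children. If $x$ lies in such a child, of level $\sigma$, then expansion about $x$ on the parent gives
$$
|F^{(j+i)}(x)|_p\le p^{i(\sigma-1)}|F^{(j)}(x)|_p .
$$
This proves regularity. The size is $qp^{-j\sigma}|F^{(j)}(b)|_p$, and Lemma~\ref{lem:good} bounds it.
\end{proof}

\section{Background on exponential sums}

\subsection{The Vinogradov mean value theorem}

Write
$$
V(\boldsymbol\alpha;M)=\sum_{y=1}^M\e(\alpha_1y+\dots+\alpha_ry^r),\qquad N_{k,r}(M)=\int_{[0,1]^r}|V(\boldsymbol\alpha;M)|^{2k}\,d\boldsymbol\alpha .
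$$
The following is a weakened form of Ford's \cite[Theorem~3]{Ford}.

\begin{lemma}\label{lem:ford}
For every integer $\Lambda\ge2$ there is $r_0(\Lambda)\ge1000$ such that, for $r\ge r_0(\Lambda)$, $k=\Lambda r^2$ and $M\ge1$,
$$
N_{k,r}(M)\le r^{3r^3}M^{2k-r(r+1)/2+\exp(-2\Lambda)r^2}.
$$
\end{lemma}

We also use a case of Korobov's \cite[Lemma~3]{Kor}; see also \cite[Lemma~3.2]{MS}.

\begin{lemma}\label{lem:kor}
Let $\alpha_1,\ldots,\alpha_r$ be reduced fractions with denominators $q_j\le q$, and let $W=\sum_{y,z=1}^M\e(\sum_j\alpha_jy^jz^j)$. Then
$$
|W|^{2k^2}\le(64k^2\log3q)^{r/2}M^{4k^2-2k}N_{k,r}(M)\prod_{j=1}^r\min\{M^j,\,q_j^{1/2}+M^jq_j^{-1/2}\}.
$$
\end{lemma}

Call $\boldsymbol\alpha,\boldsymbol\alpha'\in\R^r$ \emph{close} if $\|\alpha_j-\alpha'_j\|<M^{-j}$ for all $j$.

\begin{lemma}\label{lem:large}
Let $\Lambda$, $r$, $k$ be as in Lemma~\ref{lem:ford}, and let $0<\varepsilon\le1$. A family of pairwise non-close vectors $\boldsymbol\alpha$ with $|V(\boldsymbol\alpha;M)|\ge\varepsilon M$ has at most $(2/\varepsilon)^{3k}r^{4r^3}M^{\exp(-2\Lambda)r^2}$ members.
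\end{lemma}

\begin{proof}
The boxes with half-sides $\varepsilon/(20rM^j)$ about these vectors are disjoint modulo $1$. Each has volume $(\varepsilon/10r)^rM^{-r(r+1)/2}$, and $|V|\ge\varepsilon M/2$ on each. Now apply Lemma~\ref{lem:ford}.
\end{proof}

\subsection{Weyl sums of bounded degree}

The next lemma is Wooley's \cite[Theorem~1.6]{Woo} with $\tau=1/(4r^2)$ and $\delta=1/4$, after removal of a common factor.

\begin{lemma}\label{lem:weyl}
Let $r\ge2$, let $Y$ be large in terms of $r$, and suppose that $|V(\boldsymbol\alpha;Y)|\ge Y^{1-1/(4r^2)}$. Then there are integers $1\le h\le Y^{1/4}$ and $a_1,\ldots,a_r$ with $\gcd(h,a_1,\ldots,a_r)=1$ and $|h\alpha_i-a_i|\le Y^{1/4-i}$ for all $i$.
\end{lemma}

We need two more standard bounds, for $K\ge2$. If $\gcd(h,a_1,\ldots,a_K)=1$, then by Chen's form \cite{Chen} of Hua's estimate,
\begin{equation}\label{eq:hua}
\sum_{y=1}^h\e\bigl((a_1y+\dots+a_Ky^K)/h\bigr)\ll h^{1-1/K}.
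\end{equation}
For real $\beta_i$ and any interval $I$, van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} gives
\begin{equation}\label{eq:vdc}
\int_I\e(\beta_1y+\dots+\beta_Ky^K)\,dy\ll|\beta_K|^{-1/K}.
\end{equation}

\subsection{Derivative tests for $p$-adic phases}

In this subsection $I$ is a set of $X\ge1$ consecutive integers. Each of the three bounds below is trivial if $Q=O(1)$, so we assume that $Q$ is large.

\begin{lemma}\label{lem:A}
Let $J\ge2$, let $G$ be $J$-regular of size $Q\le X^{J-1/2}$, and let $P$ be a real polynomial of degree less than $J$. Then
$$
\sum_{y\in I}\psi(G(y))\e(P(y))\ll X\min\{Q,X\}^{-1/(128J^2)}.
$$
\end{lemma}

\begin{proof}
Let $s$ be the least integer with $p^{4Js}\ge p^JQ$, so that $p^s\asymp Q^{1/(4J)}\le X^{1/4}$. Split $I$ into progressions $\{b+p^sy:1\le y\le Y\}$ with
$$
Y\asymp\min\{Q^{1/2},X/p^s\}\gg\min\{Q,X\}^{1/2}.
$$
By \eqref{eq:reg}, the sum over such a progression is, up to a unimodular factor, a Weyl sum of degree at most $r=4J$. Its coefficient $\alpha_J$ is a reduced fraction with denominator $Q'=Qp^{-Js}/|J!|_p\asymp Q^{3/4}$.

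Suppose that this sum has modulus at least $Y^{1-1/(64J^2)}$, and apply Lemma~\ref{lem:weyl}. As $h\ll Q^{1/8}$, the number $h\alpha_J$ is not an integer. Hence $Y^{J-1/4}\le Q'$. However, $X\ge Q^{1/(J-1/2)}$ gives $Y^{J-1/4}\gg Q^{3/4+1/(16J)}$, a contradiction. Adding the bounds for all progressions completes the proof.
\end{proof}

When $Q$ is close to $X^K$, we must multiply a $p$-adic saving by an Archimedean one.

\begin{lemma}\label{lem:B}
Let $K\ge2$ and $\kappa=1/(1500K^3)$. Suppose that $G$ is $K$-regular of size $Q\le X^{K+1/2}$ and $(K+1)$-regular of size $R$. Then, with $R_1=\max\{1,R\}$,
$$
\sum_{y\in I}\psi(G(y))\ll XQ^{-\kappa}+Q^{1/K}R_1^{-\kappa}.
$$
\end{lemma}

\begin{proof}
If $Q\le X^{K-1/2}$, we apply Lemma~\ref{lem:A} with $J=K$. So assume that $Q>X^{K-1/2}\ge X^{3/2}$. We note that $X^{-1/(1152K^2)}\le Q^{-\kappa}$ and that $R\le Q$. If $R\ge X^{1/4}$, then Lemma~\ref{lem:A} with $J=K+1$ therefore suffices. So assume also that $R<X^{1/4}$.

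Let $s$ be the least integer with $p^{(K+1)s}\ge p^{K+1}R_1$, so that $p^{(K+1)s}\ll X^{1/4}$. Split $I$ into $p^s$ progressions $\{b+p^sy:1\le y\le Y\}$, with $Y\asymp X/p^s$. Choose $\alpha_i\in\Z[1/p]$ congruent to $G^{(i)}(b)/i!$ modulo $\Z_p$. By \eqref{eq:reg}, each progression gives a Weyl sum with coefficients $\alpha_ip^{is}$, $1\le i\le K$. If all these sums are at most $Y^{1-1/(4K^2)}$ in modulus, we are done. Otherwise Lemma~\ref{lem:weyl} gives, for one value of $b$,
$$
\alpha_i=\frac{a_i}{hp^{is}}+\beta_i,\qquad \beta_i\ll X^{1/4-i},\qquad h\le X^{1/4},\qquad\gcd(h,a_1,\ldots,a_K)=1 .
$$
We use this $b$ for the whole of $I$. Write $\psi(G(b+y))=\phi(y)\e(\beta(y))$, where $\beta(y)=\sum_{i=1}^K\beta_iy^i$ and
$$
\phi(y)=\e\Bigl(\sum_{i=1}^K\frac{a_iy^i}{hp^{is}}\Bigr)\psi\Bigl(G(b)+\sum_{m>K}\frac{G^{(m)}(b)}{m!}y^m\Bigr).
$$
The function $\phi$ has period $hp^{(K+1)s}\ll X^{1/2}$; let $\mu$ be its mean. We have $I-b\subseteq[1,2X]$, and the total variation of $\beta$ on this interval is $O(X^{1/4})$. By partial summation and \eqref{eq:vdc},
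\begin{equation}\label{eq:major}
\sum_{y\in I}\psi(G(y))\ll|\mu|\,|\beta_K|^{-1/K}+X^{3/4}.
\end{equation}

Let $h_1$ be the part of $h$ prime to $p$. By partial fractions, $\phi=\phi_1\phi_2$, where $\phi_1$ is the summand of a sum \eqref{eq:hua} with modulus $h_1$, and the period of $\phi_2$ is a power of $p$. Hence $\mu$ is the product of the two means. Moreover $\phi_2(y)=\psi(G(b+y))\e(P(y))$ with a real polynomial $P$ of degree at most $K$. Applying Lemma~\ref{lem:A} to $\phi_2$, with $J=K+1$ and arbitrarily long intervals, we obtain
$$
\mu\ll h_1^{-1/K}R_1^{-\kappa}.
$$

The denominator $Q'=Q/|K!|_p\asymp Q$ of $\alpha_K$ is a power of $p$ and exceeds $hp^{Ks}$. Thus $h_1Q'\beta_K$ is a nonzero integer, and $|\beta_K|^{-1/K}\ll(h_1Q)^{1/K}$. The result now follows from \eqref{eq:major}.
\end{proof}

\begin{lemma}\label{lem:C}
If $G$ is $2$-regular of size $Q$, then uniformly over $\alpha\in\R$,
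$$
\sum_{y\in I}\psi(G(y))\e(\alpha y)\ll XQ^{-1/2}+Q^{1/2}\log(2+Q).
$$
\end{lemma}

\begin{proof}
After changing $\alpha$, we may assume that $G(0)=G'(0)=0$. Then $\psi(G(y))$ has period $\Pi=p^2Q$. Let $s$ be the least integer with $p^{2s}\ge\Pi$. In the sum
$$
\sum_{y\bmod\Pi}\psi(G(y)-cy/\Pi),\qquad c\in\Z,
$$
the phase is linear on each class $b$ modulo $p^s$. Such a class contributes zero unless $|G'(b)-c/\Pi|_p\le p^s$. By regularity and Taylor's formula, $|G'(b)-G'(b')|_p=Q|b-b'|_p$ when $b\equiv b'\pmod p$. So only $O(1)$ classes contribute, and the sum is $O(Q^{1/2})$.

The Fourier coefficients of $\psi(G(y))$ modulo $\Pi$ are therefore $O(Q^{-1/2})$. It remains to use $\sum_{c\bmod\Pi}\min\{X,\|\alpha+c/\Pi\|^{-1}\}\ll X+\Pi\log\Pi$.
\end{proof}

\section{Proofs of the main results}

\subsection{Preliminary reductions}

We assume that $t$ is large in terms of $f$ and $p$. For bounded $t$ the upper bounds are trivial, and Theorem~\ref{thm:lower} is vacuous if $c_0$ is small. Splitting $n$ into classes modulo $T$, we reduce Theorem~\ref{thm:main} to estimating
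$$
S=\sum_{0\le x<N'}\psi(F(x)/q),\qquad N'=N/T+O(1),
$$
with $F$ as in \eqref{eq:F}.

\subsection{Proof of Theorem~\ref{thm:main} for $\rho<29d^{-1/3}$}

We may assume that $\rho t\ge t^{2/3}$, since otherwise $N^{\rho^2}\le p$. Take $\Lambda=4$ and $r_0=r_0(4)$ in Lemma~\ref{lem:ford}, and put
$$
s=\fl{\rho t/r_0},\quad M=p^s,\quad r=\rf{t/s},\quad k=4r^2,\quad \sigma=\min\{s,\fl{t/(16d)}\}.
$$
Then $r_0\le r\le2r_0/\rho\ll t^{1/3}$. Shifting $x$ by $p^syz$ and averaging, we get
$$
|S|\le M^{-2}\sum_{0\le x<N'}|W(x)|+2M^3,\qquad W(x)=\sum_{y,z=1}^M\psi\Bigl(\sum_{j=1}^r\frac{F^{(j)}(x)p^{sj}}{j!\,q}y^jz^j\Bigr).
$$

Call $x$ exceptional if its ball of level $\sigma$ fails to be $j$-good for some $j\le r$. By Lemma~\ref{lem:good}, the number of exceptional $x<N'$ is
$$
O(r^2Np^{-\sigma})=O\bigl(N^{1-1/(2r_0)}+Nq^{-1/(20d)}\bigr).
$$
For every other $x$, and all $j\le r$, the same lemma gives
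$$
0\le\nu_p(F^{(j)}(x)/j!)\le w(r+1)+(d-1)\sigma\le t/8 .
$$
There are at least $r/5$ indices with $t/2\le sj\le3t/4$. For these, the denominator $q_j$ of the $j$th coefficient in $W(x)$ satisfies $q^{1/8}\le q_j\le M^j$. So the product in Lemma~\ref{lem:kor} is at most $2^rM^{r(r+1)/2}q^{-r/80}$. Since $M^{\exp(-8)r^2}\le q^{r/500}$, Lemmas~\ref{lem:ford} and~\ref{lem:kor} give
$$
|W(x)|^{2k^2}\le(256k^2\log3q)^{r/2}r^{3r^3}M^{4k^2}q^{-r/100}.
$$
As $2k^2=32r^4$, it follows that
$$
W(x)\ll M^2q^{-1/(6400r^3)}\le M^2N^{-\rho^2/(51200r_0^3)} .
$$
Finally, $M^3\le N^{1/2}$, and our assumption on $\rho$ gives $q^{-1/(20d)}\le N^{-\rho^2/(20\cdot29^3)}$. Hence $S\ll N^{1-\eta\rho^2}$ for an absolute constant $\eta$ with $0<\eta\le1/3$.

\subsection{Proof of Theorem~\ref{thm:main} for $\rho\ge29d^{-1/3}$}

Put $K=\fl{1/\rho}+1$, so that $N^K>q$ and $2\le K\le2/\rho\le d$. For $\kappa=1/(1500K^3)$ we have
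\begin{equation}\label{eq:kappa}
\kappa d\ge d\rho^3/12000\ge2 .
\end{equation}
Apply Lemma~\ref{lem:dissect} with $\sigma_0=\rf{t/(d+K-1)}$. Since $Np^{-\sigma_0}\gg q^{1/(4d)}$, a ball of level $\sigma\le\sigma_0+1$ contains $X\asymp Np^{-\sigma}$ values of $x$, and $X$ is large. The first $O(1)$ balls thus contribute $O(Np^{-\sigma_0})$.

On each further ball we have $Q_K\le qp^{-K\sigma}\ll X^K$, so Lemma~\ref{lem:B} applies. We obtain
$$
S\ll\sum_{\sigma\le\sigma_0+1}\frac{N}{p^{\sigma}}\Bigl(\frac{p^{(d+K-1)\sigma}}{q}\Bigr)^{\kappa}+\sum_{\sigma\ge0}\frac{q^{1/K}}{p^{\sigma}}\min\Bigl\{1,\Bigl(\frac{p^{(d+K)\sigma}}{q}\Bigr)^{\kappa}\Bigr\}.
$$
By \eqref{eq:kappa}, the terms of the first sum increase geometrically. Those of the second increase geometrically up to $\sigma=t/(d+K)$ and then decrease geometrically. Hence
$$
S\ll Nq^{-1/(d+K-1)}+q^{1/K-1/(d+K)}=\Phi_{K-1}(N)+\Phi_K(N),
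$$
which completes the proof.

\subsection{Proof of Theorem~\ref{thm:lower}}

For every primitive $\ell$ and $1\le s<t$ we have
\begin{equation}\label{eq:extract}
\fS(N)\ge\Bigl|\sum_{0\le n<N,\ \tau_s\mid n}\psi(\ell(\theta^n)/q)\Bigr| .
\end{equation}
Indeed, let $\ell'$ run over all forms modulo $p^s$, and average the sums attached to the primitive forms $\ell+p^{t-s}\ell'$ with weights $\psi(-\ell'(1)/p^s)$. This selects the $n$ with $\theta^n\equiv1\pmod{p^s}$.

If $a$ is the largest integer with $\lambda\in p^a\cO$, then $\tau_{a+\sigma}=Tp^\sigma$ for $\sigma\ge0$. Thus, when $a+\sigma<t$,
\begin{equation}\label{eq:sub}
\fS(N)\ge\Bigl|\sum_{0\le m<X}\psi(F_\ell(p^\sigma m)/q)\Bigr|,\qquad X=\rf{N/(Tp^\sigma)} .
\end{equation}

We claim that for $1\le j\le d+1$ and a small constant $c=c(f,p)>0$,
\begin{equation}\label{eq:claim}
\fS(N)\gg\Phi_j(N)\qquad\text{if } N\le cq^{(d+1)/(d+j)}.
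\end{equation}
Put $\sigma=\rf{t/(d+j)}$ and $c_i(\ell)=\ell(\lambda^i)/i!\in\Z_p$. By \eqref{eq:w}, any $d$ consecutive powers of $\lambda$ form a basis of $\cO\otimes\Q_p$. So for $1\le k\le j$ there is a primitive form $\ell_k$, independent of $t$, with
$$
c_k(\ell_k)=p^{e_k},\qquad c_{k+1}(\ell_k)=\dots=c_{k+d-1}(\ell_k)=0,
$$
where $e_k\ge0$. Consider the primitive form
$$
\ell=\sum_{k=1}^jp^{(j-k)\sigma}z_k\ell_k,\qquad z_k\in\Z_p,\quad z_j=1 .
$$
For $i\ge k+d$, the factor $p^{(j-k)\sigma}p^{i\sigma}$ is divisible by $q$. Therefore
$$
F_\ell(p^\sigma m)\equiv\ell(1)+\sum_{i=1}^j\gamma_i(p^\sigma m)^i\pmod q,\qquad \gamma_i=\sum_{k=i}^jp^{(j-k)\sigma}z_kc_i(\ell_k).
$$
Here $\gamma_j=p^{e_j}$. We choose $z_{j-1},\ldots,z_1$ in turn so that each $\gamma_i$ with $i<j$ is an integer in $[0,p^{(j-i)\sigma+e_i})$. Then
$$
0\le\varphi(m):=q^{-1}\sum_{i=1}^j\gamma_i(p^\sigma m)^i\ll(p^\sigma m)^j/q .
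$$
Hence there is an integer $H\asymp q^{1/j}p^{-\sigma}$ such that $0\le\varphi(m)\le1/6$ for $0\le m<H$.

If $X\le H$, then \eqref{eq:sub} gives $\fS(N)\ge X/2\gg\Phi_j(N)$. For small $c$ this always covers $j=1$.

Now let $X>H$ and $j\ge2$. Adding an integer $z$ to $z_1$ adds $zm/Q$ to $\varphi(m)$, where $Q=qp^{-j\sigma-e_1}\asymp q^{d/(d+j)}$. For small $c$ we have $X+H\le Q$. Average the sums $\sum_{m<X}\e(\varphi(m)+zm/Q)$ over $z$ modulo $Q$, with the Fej\'er weights
$$
\frac1{QH}\Bigl|\sum_{0\le h<H}\e(zh/Q)\Bigr|^2,
$$
whose total is $1$. By \eqref{eq:sub},
$$
\fS(N)\ge\Bigl|\sum_{0\le m<H}(1-m/H)\e(\varphi(m))\Bigr|\ge H/4\gg\Phi_j(N).
$$
This proves \eqref{eq:claim}.

Finally, let $j=\fl{1/\rho}\le d$. The condition in \eqref{eq:claim} holds for $j=1$ because $N\le c_0q$, and for $j\ge2$ because $N\le q^{1/j}$. So $\fS(N)\gg\Phi_j(N)$. If the condition holds for $j+1$, then also $\fS(N)\gg\Phi_{j+1}(N)$. If it fails, then $\Phi_j(N)\gg\Phi_{j+1}(N)$, since
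$$
\frac{d+2}{d+j+1}\ge\frac2{j+1}\ge\frac1{j+1}+\frac1{d+j}.
$$
The theorem follows from \eqref{eq:Phi}.

\subsection{Proof of Theorem~\ref{thm:long}}

Split $n$ into classes modulo $T$, and apply Lemma~\ref{lem:dissect} with $K=2$ and $\sigma_0=\rf{t/(d+1)}$. We estimate the first $O(1)$ balls trivially and the others by Lemma~\ref{lem:C}. The sum is then
$$
\ll\sum_{\sigma\le\sigma_0+1}\Bigl(\Bigl(\frac N{p^\sigma}+1\Bigr)\Bigl(\frac{p^{(d+1)\sigma}}{q}\Bigr)^{1/2}+\frac{q^{1/2}\log q}{p^\sigma}\Bigr).
$$
Since $(d+1)/2>1$, this is $O(Nq^{-1/(d+1)}+q^{1/2}\log q)$.

\subsection{Proof of Theorem~\ref{thm:ae}}

\subsubsection*{Reduction and parameters}
For $1\le g_0<p^2$ with $p\nmid g_0$, the polynomial $g_0^df(Z/g_0)$ is admissible, and $(g_0^nu_n)$ satisfies its recurrence. We may therefore assume that $g\in1+p^2\Z_p$. Put $z=T\log g$; this map multiplies Haar measure by $|T|_p$. On each class of $n$ modulo $T$, the sequence $g^nu_n$ has the form
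$$
F_{\ell,z}(x)=\ell(\exp(x(\lambda+z)))
$$
with $\ell$ primitive. A shift of $x$ only replaces $\ell$ by another primitive form.

Fix an integer $\Lambda\ge2$ with $2\exp(-2\Lambda)\le1/(400d^3)$. Then fix $r_0\ge\max\{r_0(\Lambda),200d\}$, large in terms of $d$. Let $v$ be an integer with $C_1\sqrt{t\log t}\le v\le t$, where $C_1$ is large in terms of $d$. Put
$$
L=p^v,\quad s=\fl{v/r_0},\quad M=p^s,\quad r=\rf{t/s},\quad k=\Lambda r^2,\quad m=\fl{r/(10d)},
$$
$$
\sigma=\frac{s}{100d^2},\qquad \delta=p^{-\eta'v^2/t},\qquad\eta'=\frac1{1600\Lambda d^3r_0^2}.
$$
Then $r_0\le r\le2r_0t/v$ and $m\ge r/(11d)$.

Let $\cB_v$ be the set of $z\in p^2\Z_p$ such that
$$
\Bigl|\sum_{0\le x<L}\psi(F_{\ell,z}(x)/q)\Bigr|\ge\delta L
$$
for some primitive $\ell$. It is a union of classes modulo $q$. We claim that its measure $\beta$ satisfies
\begin{equation}\label{eq:beta}
\beta<2md^2p^{-\sigma/d^2}.
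\end{equation}

This claim implies the theorem. The union of the sets $\cB_v$ then has measure $O(\exp(-\sqrt t))$. Suppose that $z$ lies outside this union, and take $v=\fl{\rho t/2}$, which is in the above range if $C$ is large. Cutting each class modulo $T$ into blocks of $L$ terms bounds the sum in the theorem by $\delta N+TL\ll N^{1-\eta'\rho/5}$.

We now suppose that \eqref{eq:beta} fails and derive a contradiction.

\subsubsection*{Every tuple of bad parameters gives a large Weyl sum}
Let $\vz=(z_1,\ldots,z_m)\in\cB_v^m$. Let $F_1,\ldots,F_m$ be corresponding functions, and let $\mu_i$ be the mean of $\psi(F_i(x)/q)$ over $0\le x<L$, so that $|\mu_i|\ge\delta$.

For $1\le y\le M$, the mean of $\psi(F_i(x+p^sy)/q)$ differs from $\mu_i$ by at most $2M^2/L\le\delta/(4m)$. So the product of these $m$ means differs from $\mu_1\cdots\mu_m$ by at most $|\mu_1\cdots\mu_m|/2$. Averaging over $y$, we find integers $x_1,\ldots,x_m$ with
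$$
\Bigl|\sum_{y=1}^M\psi\Bigl(\frac1q\sum_{i=1}^mF_i(x_i+p^sy)\Bigr)\Bigr|\ge\frac{\delta^m}2M .
$$
The left side is $|V(\boldsymbol\alpha(\vz);M)|$ for a vector $\boldsymbol\alpha(\vz)\in\Z[1/p]^r$ with
$$
\alpha_j(\vz)\equiv\frac{p^{sj}h_j}{j!\,q}\pmod{\Z_p},\qquad h_j=\sum_{i=1}^m\ell_i\bigl((\lambda+z_i)^j\bigr),
$$
where the forms $\ell_i$ are primitive. Fix one such choice for each $\vz$.

By Lemma~\ref{lem:large}, a family of tuples with pairwise non-close vectors $\boldsymbol\alpha(\vz)$ has at most
\begin{equation}\label{eq:upper}
r^{5r^3}\cdot\delta^{-\Lambda r^3}\cdot q^{2\exp(-2\Lambda)r}\le q^{3r/(400d^3)}
\end{equation}
members. Here each of the three factors is at most $q^{r/(400d^3)}$, by the choice of $C_1$, $\eta'$ and $\Lambda$ respectively.

\subsubsection*{Generic tuples}
For $\xi\in\cO$, let $\det\xi$ be the determinant of multiplication by $\xi$. By the Cayley--Hamilton theorem, $\det\xi\in\xi\cO$. Let $\chi$ be the characteristic polynomial of $\lambda$, and put
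$$
\cR(h)=\det\chi(\lambda+h)=\prod_\omega(h-\omega),
$$
where $\omega$ runs over the $d^2$ differences of roots of $\chi$. These are integral over $\Z_p$ and include $0$. Also $\cR(-h)=\pm\cR(h)$.

Call $\vz\in\cB_v^m$ \emph{generic} if
$$
\nu_p(\det(\lambda+z_i))\le\sigma\quad\text{for all } i,\qquad\nu_p(\cR(z_i-z_{i'}))\le\sigma\quad\text{for } i\ne i'.
$$
In particular, $\nu_p(z_i-z_{i'})\le\sigma$ for $i\ne i'$.

A monic polynomial of degree at most $d^2$ has valuation greater than $\sigma$ on a set of measure at most $d^2p^{-\sigma/d^2}$. Choose $z_1,\ldots,z_m$ in turn; at each step at most $m$ such sets are excluded. Since \eqref{eq:beta} fails, the generic tuples have measure at least
\begin{equation}\label{eq:generic}
(\beta/2)^m\ge(md^2p^{-\sigma/d^2})^m .
\end{equation}

\subsubsection*{Recovering a generic tuple from its Weyl sum}
Let $\vz,\vz'$ be generic, with $\boldsymbol\alpha(\vz)$ close to $\boldsymbol\alpha(\vz')$. Put $j_0=\rf{t/(2s)}$. For $j_0\le j<j_0+2md$ we have $t/2\le sj\le3t/4$. The denominators of $\alpha_j(\vz)$ and $\alpha_j(\vz')$ divide $qp^{-sj}\le M^j$, so these two numbers agree modulo $1$. Hence $\nu_p(h_j-h'_j)\ge t/4$.

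Taking linear combinations, we get
$$
\nu_p\Bigl(\sum_i\ell_i(P(\lambda+z_i))-\sum_i\ell'_i(P(\lambda+z'_i))\Bigr)\ge t/4
$$
for every $P\in Z^{j_0}\Z_p[Z]$ of degree less than $j_0+2md$. For $0\le e<d$ we take
$$
P(Z)=Z^{j_0}(Z-z_1)^e\prod_{i>1}\chi(Z-z_i)\prod_{i}\chi(Z-z_i').
$$
As $\chi(\lambda)=0$, only the term with $\ell_1$ survives. Thus $\nu_p(\ell_1(\xi\lambda^e))\ge t/4$ for $0\le e<d$, where
$$
\xi=(\lambda+z_1)^{j_0}\prod_{i>1}\chi(\lambda+z_1-z_i)\prod_i\chi(\lambda+z_1-z'_i).
$$
By \eqref{eq:w}, $p^w(\det\xi)\cO\subseteq\sum_{e<d}\Z_p\xi\lambda^e$. Since $\ell_1$ is primitive, $w+\nu_p(\det\xi)\ge t/4$.

On the other hand, $\vz'$ is generic, so for each $\omega$ at most one $i$ has $\nu_p(z_1-z_i'-\omega)>\sigma$. Using also that $\vz$ is generic, we obtain
$$
\nu_p(\det\xi)\le(j_0+m+d^2m)\sigma+d^2\max_{i,\omega}\nu_p(z_1-z'_i-\omega).
$$
The first term is at most $3rs/100\le 3t/50$. So the maximum is at least $t/(8d^2)$. This confines $z_1$ to a set of measure at most $md^2q^{-1/(8d^2)}$ determined by $\vz'$. The same holds for $z_2,\ldots,z_m$.

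Now take a maximal family of generic tuples with pairwise non-close vectors $\boldsymbol\alpha(\vz)$. Every generic tuple is close in this sense to a member of the family. By \eqref{eq:generic}, the number of members is therefore at least
$$
\bigl(p^{-\sigma/d^2}q^{1/(8d^2)}\bigr)^m\ge q^{m/(9d^2)}\ge q^{r/(99d^3)} .
$$
This contradicts \eqref{eq:upper}, and the proof is complete.

\subsection{Proof of Theorem~\ref{thm:disc}}

Put $E=N^{-\eta\rho^2}+\Phi(N)/N$. The Koksma--Sz\"usz inequality \cite[Theorem~1.21]{DT} gives
$$
D(N)\ll\frac1N+\sum_{\vv}\frac{|S(\vv)|}{N\prod_j\max\{1,|v_j|\}},\qquad S(\vv)=\sum_{n=0}^{N-1}\e(\vv A^n\vu_0/q),
$$
where $\vv$ runs over the nonzero integer vectors with all $|v_j|<N$.

Let $p^i$ be the largest power of $p$ dividing $\vv$. By the condition on $\vu_0$, the sum $S(\vv)$ is a sum modulo $q'=q/p^i$ with a sequence from $\cL_f$. If $N\le q'$, then passing from $q$ to $q'$ does not decrease $\rho$, and it multiplies $\Phi(N)$ by at most $p^{i/2}$. So $S(\vv)\ll p^{i/2}NE$ by Theorem~\ref{thm:main}.

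If $N>q'$, we cut the sum into $O(N/q')$ pieces of length at most $q'$. Both terms in Theorem~\ref{thm:main} increase with the length, so
$$
S(\vv)\ll N\bigl((q')^{-\eta}+(q')^{-1/(d+1)}\bigr)\ll p^{i/2}NE .
$$
The weights $\prod_j\max\{1,|v_j|\}^{-1}$ of the vectors divisible by $p^i$ add up to $O(p^{-i}(\log N)^d)$. Summing over $i$ gives the result.

\section{Comments}

Admissibility is necessary in Theorem~\ref{thm:main}. If $p\mid f(0)$, then $\cO$ has a nonzero direct factor in which $\theta^d$ is divisible by $p$. A primitive form supported on this factor gives $\fS(N)\ge N-2dt$. If $p\nmid f(0)$ but a root of $f$, or a ratio of distinct roots, is a root of unity, then the positive powers of $\lambda$ span a proper subspace of $\cO\otimes\Q_p$. In this case some $F_\ell$ with primitive $\ell$ is constant, and \eqref{eq:extract} with $s=2$ gives $\fS(N)\ge N/T$ for $t\ge3$.

Two natural goals remain open. The first is to extend the range $N\ge\exp(Ct^{2/3})$ for every individual matrix. We have not done this, even for $d=1$, and Theorem~\ref{thm:ae} cannot rule out that a given multiplier is exceptional. The second is to find the true size of $\fS(N)$ for all $\rho$. It is natural to ask whether
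$$
\fS(N)\le N^{o(1)}\bigl(N^{1/2}+\Phi(N)\bigr),\qquad t\to\infty,
$$
for every fixed $\rho\in(0,1)$. Our results confirm this for $\rho\ge29d^{-1/3}$, and for $d\ge2$ and $\rho\ge1/2+1/(d+1)$.

\end{document}
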